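\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sh}{\mathsf{S}}

\begin{document}
\title{Input-to-state stability of a simple data-driven MPC scheme with a horizon-independent noise tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regularized data-driven model predictive control (MPC) scheme without terminal ingredients for which Bongard, Berberich, K\"ohler and Allg\"ower established practical stability. We prove that the same scheme is exponentially input-to-state stable with respect to the online measurement noise. The gain is linear, and noise in the offline data leaves no residual error. The admissible offline noise is governed by one noise-to-signal ratio, whose threshold depends neither on the horizon $L$ nor on the data length, and this ratio is sharp up to a constant. Relative to the excitation level, the worst-case noise tolerance has order $L^{-1/2}$ under the usual order of persistent excitation, and it is independent of $L$ if that order is doubled. A simple tightening also guarantees output constraints. For compact convex constraints, it covers $1-d$ times the largest possible region of attraction with a horizon of order $\log(1/d)$ and noise of order $d/\log^{3/2}(1/d)$. In general, no controller can improve this noise level by more than the logarithmic factor.
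\end{abstract}

\section{Introduction}
Model predictive control (MPC) handles constraints by optimizing over predicted trajectories. For an unknown linear time-invariant (LTI) plant, these trajectories can be taken from the column span of a Hankel matrix of recorded data. Once the data are noisy, the predictions are wrong at every stage of the horizon. This is a particular concern for schemes without terminal ingredients, because they obtain stability from a long horizon. In this paper, we determine how much noise such a scheme tolerates as its horizon grows, and how much of the noise reaches the closed loop.

\subsection*{Related work}
Data-driven MPC based on the Fundamental Lemma~\cite{Willems} was proposed in~\cite{YangLi,DeePC}. The first closed-loop guarantees for noisy data used terminal equality constraints~\cite{TEC}. Our starting point is~\cite[Theorem~2]{Bongard}, which needs no terminal ingredients. It shows that for each sufficiently long horizon $L$, there is a level $\hat\varepsilon_L$ such that the input-constrained closed loop is practically exponentially stable for noise of amplitude $\bar\varepsilon\le\hat\varepsilon_L$. The proof gives a residual ball with radius of order $\bar\varepsilon^{1/4}$, even for exact online measurements. For exponentially unstable plants, the level $\hat\varepsilon_L$ it certifies decays exponentially in $L$. An extension to output constraints is conjectured in~\cite{Bongard}.

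Practical stability has also been derived from inherent robustness~\cite{Inherent}, with general terminal ingredients~\cite{Unified}, and with tubes~\cite{Tube}. Output constraints are treated under terminal equality constraints in~\cite{Constraints,Kloeppelt}. The recent work~\cite{DeoPC} obtains constraint satisfaction and a residual proportional to the noise for a different scheme, which uses a subspace state estimate and a terminal cost.

For MPC with an explicit one-step surrogate model, errors proportional to the state and input are known to preserve exponential stability. This is shown for input-output models in~\cite{Bold}, and uniformly in the horizon for state feedback in~\cite{Moldenhauer}. These results do not cover the scheme of~\cite{Bongard}. There, the predictions follow no one-step model, the optimizer itself selects the prediction error, and the regularization couples all stages.

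\subsection*{Contribution}
We strengthen~\cite[Theorem~2]{Bongard} in three ways. First, the unchanged scheme is exponentially input-to-state stable (ISS) with a linear gain and no offset. This holds on any compact subset of the null-controllable set, and globally for stable plants with bounded inputs. Second, we determine the dependence of the noise tolerance on the horizon, with matching upper and lower bounds. The key step is a representation of trajectories whose error, summed over the whole horizon, does not grow with $L$. Third, we prove the conjectured extension to output constraints for convex constraint sets, with a trade-off between noise and region of attraction that is optimal up to a logarithmic factor. We do not know the exact power of this logarithm.

Several of our tools are known. Adding a storage function to a value function and cutting a trajectory where it is small follow~\cite{Grimm,Bongard}, and truncation is used for horizon-uniform bounds in~\cite{Moldenhauer}. Geometric tightening appears in~\cite{Tightening}, convex combinations of trajectories in~\cite{Boccia}, and singular values as a measure of excitation in~\cite{RobustFL}.

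\subsection*{Outline}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:robust} states the scheme and proves the closed-loop guarantees. Section~\ref{sec:examples} shows their sharpness by two examples, and Section~\ref{sec:conclusion} concludes. Two technical proofs are given in the Appendix.

\subsection*{Notation}
The Euclidean and spectral norms are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\mathbb{B}_r$ is the closed ball of radius $r$ about zero. For a sequence $v$, the vector $v_{[a,b]}$ stacks $v_a,\dots,v_b$. We set $\|v\|_1=\sum_k\|v_k\|$, $\langle v,v'\rangle_\Pi=\sum_kv_k^\top\Pi v'_k$ and $\|v\|_\Pi^2=\langle v,v\rangle_\Pi$. The Hankel matrix $H_T(v)$ of $v_{[0,N-1]}$ has the columns $v_{[i,i+T-1]}$, $0\le i\le N-T$. We call $v$ persistently exciting of order $T$ if $H_T(v)$ has full row rank.

\section{Preliminaries}\label{sec:prelim}
\subsection{Problem setting}
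The unknown plant is
\begin{equation}\label{eq:plant}
x_{t+1}=Ax_t+Bu_t,\qquad y_t=Cx_t+Du_t,
\end{equation}
with $x_t\in\R^n$, $u_t\in\R^m$, $y_t\in\R^p$, where $(A,B)$ is controllable and $(A,C)$ is observable. We know an upper bound $l\ge1$ on the observability index. A \emph{trajectory} is a sequence $w_t=(u_t,y_t)$ generated by~\eqref{eq:plant}. The stage cost is $w_t^\top\Pi w_t$ with $\Pi=\operatorname{diag}(R,Q)\succ0$. The constraint set $\W=\mathbb{U}\times\mathbb{Y}$ is closed and contains $\mathbb{B}_r$ for some $r>0$. Let $\X$ be the set of states from which some trajectory with values in $\W$ converges to zero. No controller has a larger region of attraction than $\X$.

The predictions will be confined to the sets
\begin{equation}\label{eq:tight}
\W_k=(1-\eta_k)\W,\qquad \eta_k=\eta\,(1-2^{-k-1}),\qquad k\ge-1.
\end{equation}
We treat two cases in parallel.
\begin{itemize}
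\item \textbf{Case I} (the setting of~\cite{Bongard}): $\mathbb{Y}=\R^p$ and $\eta=0$. The set $\mathbb{U}$ need not be convex.
\item \textbf{Case II} (output constraints): $\W$ is convex and $0<\eta\le1/2$.
\end{itemize}
In both cases, $\W_{-1}=\W$ and $\mathbb{B}_{r/2}\subseteq\W_k\subseteq\W_{k-1}$ for $k\ge0$.

Unless stated otherwise, a \emph{constant} is a positive number that depends only on the plant, $l$, $Q$, $R$ and $r$. In particular, it does not depend on the horizon, the data, the regularization or $\eta$. The letter $c$ denotes constants that may change between occurrences, and $a\lesssim b$ means $a\le cb$.

\subsection{Extended state and infinite-horizon cost}
The extended state is $\xi_t=w_{[t-l,t-1]}$, and $\xi_0$ is assumed to be a trajectory. By observability, $x_{t-l}$ and $x_t$ are linear functions of $\xi_t$. By controllability, there is a linear map $\phi$ such that $\phi(x)$ is a trajectory on $[0,\infty)$ that starts in the state $x$ and rests at the origin from time $n$ on.

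Let $V(x)\in[0,\infty]$ be the infimum of $\|v\|_\Pi^2$ over all trajectories $v$ on $[0,\infty)$ that start in $x$ and satisfy $v_k\in\W_k$. Our Lyapunov function is
\[
Y(\xi_t)=V(x_t)+W(\xi_t),\qquad W(\xi_t)=\sum_{j=1}^l\frac{l+1-j}{l}\|w_{t-j}\|_\Pi^2 .
\]
It involves neither the data nor the horizon.

\begin{lemma}\label{lem:basic}
(i) Every trajectory satisfies
\begin{gather}
W(\xi_{t+1})-W(\xi_t)=\|w_t\|_\Pi^2-\tfrac1l\|\xi_t\|_\Pi^2,\label{eq:W}\\
\min\{Y(\xi_t),1\}\lesssim\|\xi_t\|^2\lesssim Y(\xi_t).\label{eq:Y}
\end{gather}
(ii) There is a constant $c_0$ with the following property. Let $M\ge l$ and let $v$ be a trajectory on $[0,M-1]$ with $c_0\|v\|_\Pi^2\le M$. Then, for some $\tau\in[l,M]$, the part $v_{[0,\tau-1]}$ extends to a trajectory $v'$ with $v'_k\in\mathbb{B}_{r/2}$ for $k\ge\tau$, $v'_k=0$ for $k\ge M+n$, and $\|v'\|_\Pi^2\le(1+c_0/M)\|v\|_\Pi^2$.
\end{lemma}
\begin{proof}
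(i) Equation~\eqref{eq:W} and the right inequality in~\eqref{eq:Y} follow from the definition of $W$. If $\phi(x_t)$ takes values in $\mathbb{B}_{r/2}$, then $Y(\xi_t)\lesssim\|\xi_t\|^2$. Otherwise, $\|\xi_t\|\gtrsim1$.

(ii) The interval $[0,M-1]$ contains at least $M/(2l)$ disjoint windows of length $l$. One of them, say $[\tau-l,\tau-1]$, has cost at most $2l\|v\|_\Pi^2/M$. The state $z$ at time $\tau$ thus satisfies $\|z\|^2\lesssim\|v\|_\Pi^2/M$. Append $\phi(z)$ at time $\tau$ and take $c_0$ large.
\end{proof}

\subsection{The Fundamental Lemma and noisy data}
Let $w^\dd=(u^\dd,y^\dd)$ be a trajectory of length $N$.

\begin{lemma}[Fundamental Lemma~\cite{Willems}]\label{lem:FL}
If $u^\dd$ is persistently exciting of order $T+n$, then the image of $H_T(w^\dd)$ is the set of all trajectories of length $T$.
\end{lemma}

For the prediction horizon $L$, we assume throughout that $u^\dd$ is persistently exciting of order $T+n$ for some $T\ge L+l$. The assumption of~\cite{Bongard} is $T=L+l$. The available outputs are $\tilde y^\dd=y^\dd+\varepsilon^\dd$ offline and $\tilde y_t=y_t+\varepsilon_t$ online. Let $s>0$ be a lower bound on the smallest nonzero singular value of $H_T(w^\dd)$, and let $e^\dd>0$ be an upper bound on $\|\varepsilon^\dd_{[0,N-1]}\|$. We define
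\begin{equation}\label{eq:nu}
h=T-L-l+1,\qquad \nu=\sqrt{\frac Th}\,\frac{e^\dd}{s},\qquad e_t=\|\varepsilon_{[t-l,t-1]}\|.
\end{equation}
The number $\nu$ is our noise-to-signal ratio. The factor $T/h$ equals $L+l$ for $T=L+l$ and is less than $2$ for $T=2(L+l)$.

\section{Robust data-driven MPC}\label{sec:robust}
\subsection{The MPC scheme}
At time $t$, with weights $\mu_\alpha,\mu_\sigma>0$ and $\bar w=(\bar u,\bar y)$ indexed by $[-l,L-1]$, we solve
\begin{subequations}\label{eq:MPC}
\begin{align}
J_t^*=\min_{\alpha,\sigma,\bar w}\quad&\|\bar w_{[0,L-1]}\|_\Pi^2+\mu_\alpha\|\alpha\|^2+\mu_\sigma\|\sigma\|^2\\
\text{s.t.}\quad&\bar u=H_{L+l}(u^\dd)\alpha,\qquad \bar y+\sigma=H_{L+l}(\tilde y^\dd)\alpha,\label{eq:hankel}\\
&\bar u_{[-l,-1]}=u_{[t-l,t-1]},\qquad \bar y_{[-l,-1]}=\tilde y_{[t-l,t-1]},\label{eq:init}\\
&\bar w_k\in\W_k,\qquad 0\le k\le L-1.\label{eq:con}
\end{align}
\end{subequations}
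We take any minimizer $(\alpha^*,\sigma^*,\bar w^*)$, apply $u_t=\bar u_0^*$, and repeat at time $t+1$. The scheme of~\cite{Bongard} is Case~I with $\mu_\alpha=\lambda_\alpha\bar\varepsilon$ and $\mu_\sigma=\lambda_\sigma/\bar\varepsilon$.

Problem~\eqref{eq:MPC} is always feasible: set $\bar w_{[0,L-1]}=0$ and solve~\eqref{eq:hankel} first for $\alpha$ and then for $\sigma$. A minimizer exists since the feasible set is closed and the cost is coercive on it. The weights and the data enter our estimates through
\[
\theta=\frac{\mu_\alpha}{s^2}+\mu_\sigma\nu^2,\qquad
\beta=\frac1{\mu_\sigma}+\frac{(e^\dd)^2}{\mu_\alpha},\qquad
\kappa=\sqrt{\mu_\sigma(\theta+\beta)} .
\]
For example,
\begin{equation}\label{eq:balanced}
\mu_\alpha=s^2\nu,\quad\mu_\sigma=1/\nu\qquad\text{give}\qquad\theta=2\nu,\quad\beta\le2\nu,\quad\kappa\le2.
\end{equation}

\subsection{Main technical results}
The first result shows that $\theta$ bounds the price of representing a true trajectory in~\eqref{eq:MPC}, while $\beta$ bounds the distance of the optimal prediction from a true trajectory. Write $E=H_{L+l}(\varepsilon^\dd)$.

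\begin{lemma}\label{lem:rep}
(i) Every trajectory $v$ on $[-l,L-1]$ has a representation $v=H_{L+l}(w^\dd)\alpha$ with
\begin{equation}\label{eq:lift}
\mu_\alpha\|\alpha\|^2+\mu_\sigma\|E\alpha\|^2\lesssim\theta\|v\|_1^2 .
\end{equation}
If $v_{[-l,-1]}=\xi_t$ and $v_k\in\W_k$ for $0\le k\le L-1$, then
\begin{equation}\label{eq:cand}
J_t^*\le\|v_{[0,L-1]}\|_\Pi^2+c\,(\theta\|v\|_1^2+\mu_\sigma e_t^2).
\end{equation}
(ii) Let $\hat w=H_{L+l}(w^\dd)\alpha^*$, which is a trajectory on $[-l,L-1]$ with input $\bar u^*$, and denote its states by $\hat x_k$. Put
\[
S=\mu_\alpha\|\alpha^*\|^2+\mu_\sigma\|\sigma^*\|^2+\mu_\sigma e_t^2,\qquad\delta=\sqrt{\beta S}.
\]
Then
\begin{equation}\label{eq:dev}
\max_k\|\hat w_k-\bar w_k^*\|\le\delta,\qquad\|\hat x_0-x_t\|\lesssim\delta .
\end{equation}
\end{lemma}
\begin{proof}
(i) The initial and final states of $v$ have norm $\lesssim\|v\|_1$. Joining both to the origin in $n$ steps extends $v$ to a finitely supported trajectory $v^{\rm e}$ on $\mathbb{Z}$ with $\|v^{\rm e}\|_1\lesssim\|v\|_1$.

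We place $v$ at each of the $h$ possible positions in a window of length $T$. Let $F$ be the matrix with the columns $v^{\rm e}_{[-l-j,\,T-1-l-j]}$, $0\le j\le h-1$. Multiplication by $F$ is a truncated convolution with $v^{\rm e}$, so $\|F\|\le\|v^{\rm e}\|_1$ by Young's inequality. By Lemma~\ref{lem:FL}, the matrix $Z=H_T(w^\dd)^\dagger F$ satisfies $H_T(w^\dd)Z=F$ and $\|Z\|\lesssim\|v\|_1/s$. Moreover,
\[
\|H_T(\varepsilon^\dd)Z\|_F\le\|H_T(\varepsilon^\dd)\|_F\|Z\|\lesssim\sqrt T\,e^\dd\|v\|_1/s .
\]
Hence, one of the $h$ columns $z_j$ of $Z$ satisfies $\|H_T(\varepsilon^\dd)z_j\|\lesssim\nu\|v\|_1$.

Define $\alpha$ by padding $z_j$ with $j$ leading and $h-1-j$ trailing zeros. For any signal $f$ of length $N$, the vector $H_{L+l}(f)\alpha$ consists of the blocks $j,\dots,j+L+l-1$ of $H_T(f)z_j$, counted from zero. Therefore $H_{L+l}(w^\dd)\alpha=v$, $\|E\alpha\|\lesssim\nu\|v\|_1$ and $\|\alpha\|\lesssim\|v\|_1/s$, which proves~\eqref{eq:lift}. For~\eqref{eq:cand}, use the feasible point with this $\alpha$, $\bar w_{[0,L-1]}=v_{[0,L-1]}$ and $\sigma=E\alpha-(\varepsilon_{[t-l,t-1]},0)$.

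(ii) By~\eqref{eq:hankel}, $\hat y-\bar y^*=\sigma^*-E\alpha^*$. Each block row of $E$ has norm at most $e^\dd$. The Cauchy--Schwarz inequality gives $\|\hat w_k-\bar w_k^*\|\le\|\sigma^*\|+e^\dd\|\alpha^*\|\le\delta$. Since also $e_t\le\delta$, \eqref{eq:init} yields $\|\hat w_{[-l,-1]}-\xi_t\|\lesssim\delta$, and thus $\|\hat x_0-x_t\|\lesssim\delta$.
\end{proof}

Next, we compare the scheme with the linear-quadratic regulator. Let $x^\top P_Lx$ be the minimum of $\|v\|_\Pi^2$ over all unconstrained trajectories on $[0,L-1]$ that start in $x$, with $P_0=0$. The first optimal input is $K_Lx$, where
\[
G_L=R+D^\top QD+B^\top P_{L-1}B,\qquad K_L=-G_L^{-1}(D^\top QC+B^\top P_{L-1}A).
\]
The matrices $P_L$ are nondecreasing, and they are bounded by comparison with $\phi$. Hence $P_L\to P_\infty$ and $K_L\to K_\infty$. Under $u_t=K_\infty x_t$, the value $x_t^\top P_\infty x_t$ decreases by $\|w_t\|_\Pi^2$ in each step, so $\xi_t\to0$.

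\begin{lemma}\label{lem:local}
If $\bar w_k^*$ lies in the interior of $\W_k$ for all $0\le k\le L-1$, then
\[
\|u_t-K_Lx_t\|\lesssim(\theta+\beta)\|\xi_t\|+\kappa e_t .
\]
\end{lemma}

The last lemma allows for active constraints. For $\gamma\ge1$ and $\bar Y\ge1$, put
\[
M=\lceil\gamma\bar Y\rceil,\qquad q=\min\Big\{M,\ 1+\sup_{w\in\W}\|w\|^2\Big\},\qquad
\bar\beta=\begin{cases}\gamma^{-M}&\text{in Case I},\\ \min\{M^{-3},\ \eta^2/(\gamma Mq)\}&\text{in Case II},\end{cases}
\]
and consider the conditions
\begin{equation}\label{eq:cond}
L\ge M,\qquad\theta\le M^{-2},\qquad\beta\le\bar\beta,\qquad\mu_\sigma e_t^2\le1/\gamma\quad\text{for all }t\ge0 .
\end{equation}

\begin{lemma}\label{lem:step}
There is a constant $c_1$ such that the following holds whenever $\gamma$ exceeds a suitable constant. If~\eqref{eq:cond} holds and $Y(\xi_t)\le\bar Y$, then $w_t\in\W$ and
\begin{equation}\label{eq:step}
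\max\big\{J_t^*,\ \|w_t\|_\Pi^2+V(x_{t+1})\big\}\le V(x_t)+c_1\big(Y(\xi_t)/M+\mu_\sigma e_t^2\big).
\end{equation}
\end{lemma}

Lemmas~\ref{lem:local} and~\ref{lem:step} are proved in the Appendix. The former tests the optimality condition of~\eqref{eq:MPC} against a regulator trajectory. The latter turns the first $M$ stages of the prediction into an admissible trajectory of the plant.

\subsection{Closed-loop stability guarantees}
\begin{theorem}[Input-to-state stability]\label{thm:main}
There are constants $\gamma\ge1$ and $\rho\in(0,1)$ such that the following holds in Cases~I and~II for every $\bar Y\ge1$. If~\eqref{eq:cond} holds and $Y(\xi_0)\le\bar Y$, then the closed loop satisfies $u_t\in\mathbb{U}$, $y_t\in\mathbb{Y}$, $Y(\xi_t)\le\bar Y$ and
\begin{equation}\label{eq:ISS}
\|\xi_t\|\le\exp(\gamma\bar Y)\,\rho^t\|\xi_0\|+\gamma\kappa\sum_{j=0}^{t-1}\rho^{t-1-j}e_j\qquad\text{for all }t\ge0 .
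\end{equation}
\end{theorem}
\begin{proof}
Part~I shows that the closed loop reaches a set in which the constraints are inactive. Part~II proves contraction in this set, and Part~III joins the two phases. The constants below do not depend on $\gamma$, which is chosen large at the end. Write $Y_t=Y(\xi_t)$.

\textbf{Part I.} By~\eqref{eq:Y}, $\frac1l\|\xi_t\|_\Pi^2\ge2c_2\min\{Y_t,1\}$ for a constant $c_2\le1$. If $Y_t\le\bar Y$, then $Y_t/M\le\min\{Y_t,1\}/\gamma$. For $\gamma\ge c_1/c_2$, adding~\eqref{eq:W} to~\eqref{eq:step} thus gives
\begin{equation}\label{eq:decrease}
Y_{t+1}\le Y_t-c_2\min\{Y_t,1\}+c_1/\gamma .
\end{equation}
By~\eqref{eq:step}, we also have $J_t^*\lesssim Y_t+1/\gamma$. We can therefore fix a constant $Y_*\le1$ such that $Y_t\le Y_*$ and $\gamma\ge1/Y_*$ imply $\|\bar w_k^*\|<r/2$ for all $0\le k\le L-1$.

Let $\gamma\ge2c_1/(c_2Y_*)$. By~\eqref{eq:decrease}, $Y_t$ drops by at least $c_2Y_*/2$ whenever $Y_*<Y_t\le\bar Y$, and $Y_t\le Y_*$ implies $Y_{t+1}\le Y_*$. By induction, $Y_t\le\bar Y$ and $w_t\in\W$ for all $t$. The first time $t_0$ with $Y_{t_0}\le Y_*$ satisfies $t_0\lesssim\bar Y$, and Lemma~\ref{lem:local} applies for all $t\ge t_0$.

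\textbf{Part II.} On the space of trajectories of length $l$, we can write $\xi_{t+1}=\mathcal{A}\xi_t+\mathcal{B}(u_t-K_\infty x_t)$ with $\mathcal{A}^t\to0$. Fix a norm $|\cdot|$ in which $\mathcal{A}$ has norm $\rho_0<1$, and let $\rho=(1+\rho_0)/2$. For $t\ge t_0$, Lemma~\ref{lem:local} gives
\[
|\xi_{t+1}|\le\big(\rho_0+c(\theta+\beta+\|K_L-K_\infty\|)\big)|\xi_t|+c\kappa e_t .
\]
By~\eqref{eq:cond}, $\theta+\beta\le2/\gamma$ and $L\ge\gamma$. For large $\gamma$, we obtain
\begin{equation}\label{eq:contract}
|\xi_{t+1}|\le\rho|\xi_t|+c\kappa e_t .
\end{equation}

\textbf{Part III.} If $t_0=0$, then~\eqref{eq:contract} implies~\eqref{eq:ISS}. Otherwise, \eqref{eq:Y} gives $\|\xi_0\|\gtrsim1$, and hence $\|\xi_t\|\lesssim\sqrt{\bar Y}\|\xi_0\|$ for all $t\le t_0$. Together with~\eqref{eq:contract}, this yields
\[
\|\xi_t\|\le c\sqrt{\bar Y}\rho^{t-t_0}\|\xi_0\|+c\kappa\sum_{j=0}^{t-1}\rho^{t-1-j}e_j\qquad\text{for all }t\ge0 .
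\]
Since $t_0\lesssim\bar Y$, this is~\eqref{eq:ISS} for large $\gamma$.
\end{proof}

The offline noise produces no additive term in~\eqref{eq:ISS}. If the online noise tends to zero, then so does the state. With the weights~\eqref{eq:balanced} and $e_t\le\nu$, conditions~\eqref{eq:cond} only ask for $L\ge M$ and for $\nu$ to be below a threshold that is independent of $L$ and $N$. We now specialize the theorem to the scheme and the noise model of~\cite{Bongard}.

\begin{corollary}[The scheme of~\cite{Bongard}]\label{cor:original}
Consider Case~I with $\|\varepsilon_k^\dd\|_\infty,\|\varepsilon_t\|_\infty\le\bar\varepsilon$, $\mu_\alpha=\lambda_\alpha\bar\varepsilon$ and $\mu_\sigma=\lambda_\sigma/\bar\varepsilon$. Let
\[
\Lambda=\max\{\lambda_\sigma,\ 1/\lambda_\sigma,\ \lambda_\alpha/N,\ N/\lambda_\alpha,\ N/s^2,\ T/h\}.
\]
Let $\mathcal{K}$ be a compact set of initial conditions $\xi_0$ with $x_0\in\X$. There are $L_0,\hat\varepsilon,c_{\mathcal K}>0$ and $\rho\in(0,1)$, independent of the horizon, the data and the weights, such that $L\ge L_0$ and $\bar\varepsilon\le\hat\varepsilon/\Lambda^3$ imply $u_t\in\mathbb{U}$ and
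\[
\|\xi_t\|\le c_{\mathcal K}\,\rho^t\|\xi_0\|+c\Lambda^2\sum_{j=0}^{t-1}\rho^{t-1-j}e_j\qquad\text{for all }\xi_0\in\mathcal{K},\ t\ge0 .
\]
If $\mathbb{U}=\R^m$, or if $A$ is Schur and $\mathbb{U}$ is bounded, then $\mathcal{K}$ may be the set of all initial conditions.
\end{corollary}
\begin{proof}
With $e^\dd=\bar\varepsilon\sqrt{pN}$, we have $\theta+\beta\le4p\Lambda^3\bar\varepsilon$, $\kappa\le2\sqrt p\,\Lambda^2$ and $\mu_\sigma e_t^2\le lp\Lambda\bar\varepsilon$. A finite input sequence that steers $x\in\X$ close to the origin does the same for all nearby states, after which $\phi$ is admissible. Thus $V$ is locally bounded on $\X$, so $Y$ is bounded on $\mathcal{K}$, and Theorem~\ref{thm:main} applies.

If $\mathbb{U}=\R^m$, then Lemma~\ref{lem:local} and~\eqref{eq:contract} hold for all states. If $A$ is Schur and $\mathbb{U}$ is bounded, then $\X=\R^n$, and $u_t\in\mathbb{U}$ implies $\|\xi_t\|\le c_A(\rho_A^t\|\xi_0\|+1)$ for some $c_A$ and $\rho_A\in(0,1)$. Let $t_1$ be the first time with $\rho_A^{t_1}\|\xi_0\|\le1$. Then $\|\xi_{t_1}\|\le2c_A$, and $\|\xi_t\|\le2c_A\rho_A^{t-1}\|\xi_0\|$ for $1\le t\le t_1$. Apply the first part from time $t_1$ to the ball of radius $2c_A$, and replace $\rho$ by $\max\{\rho,\rho_A\}$.
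\end{proof}

For fixed data and $T=L+l$, Corollary~\ref{cor:original} replaces the residual of order $\bar\varepsilon^{1/4}$ in~\cite{Bongard} by one of order $\limsup_te_t\lesssim\bar\varepsilon$. For $T=2(L+l)$, $s^2\gtrsim N$, fixed $\lambda_\sigma$ and $\lambda_\alpha$ proportional to $N$, one noise bound and one gain serve all horizons and data lengths. The next result quantifies the region of attraction under output constraints.

\begin{corollary}[Nearly maximal region of attraction]\label{cor:region}
Let $\W$ be compact and convex, and let constants also depend on $\W$. There are constants $c_3,c_4$ such that the following holds for all $d\in(0,1/2]$. If
\[
L\ge c_3\log(1/d),\qquad\sup_te_t\le\nu\le\frac{c_4\,d}{\log^{3/2}(1/d)},
\]
then, for $\eta=d/2$ and suitable weights, Theorem~\ref{thm:main} applies with $\bar Y\lesssim\log(1/d)$ to all $\xi_0\in\W^l$ with $x_0\in(1-d)\X$. If one switches to $\eta=1/2$ and the weights~\eqref{eq:balanced} once the measured extended state is smaller than a suitable constant, then the constraints hold at all times and $\limsup_t\|\xi_t\|\lesssim\limsup_te_t$.
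\end{corollary}
\begin{proof}
\textbf{Part I.} We first show that every $x\in(1-d)\X$, $0<d<1$, can be steered to the origin within $\W$ in $\lesssim\log(2/d)$ steps. The set $\X$ is convex, and it is bounded by observability. Choose $b\ge1$ such that $\phi(z)$ takes values in $b\W$ for all $z\in\X$. Write $x=(1-d)z$, and let $v$ be a trajectory in $\W$ that starts in $z$ and converges to zero.

If $1-d\le1/b$, then $\phi(x)$ takes values in $\W$. Otherwise, $d^+=d(1+1/b)<1$. The trajectory $(1-d^+)v+(d/b)\phi(z)$ starts in $x$, takes values in $(1-d^++d)\W\subseteq\W$, and has its state in $(1-d^+)\X$ after $n$ steps. Iterating proves the claim.

We apply the claim to $x_0/(1-\eta)\in(1-d/2)\X$ and multiply the resulting trajectory by $1-\eta$. Since $\W$ is bounded, this gives $Y(\xi_0)\le\bar Y$ with $1\le\bar Y\lesssim\log(1/d)$.

\textbf{Part II.} We now have $M\lesssim\log(1/d)$, $q\lesssim1$ and $\bar\beta\gtrsim d^2/\log(1/d)$. For large $c_3$ and small $c_4$, we get $L\ge M$ and $\nu^2\le\bar\beta/(4M^2)$. Choose $\mu_\sigma=2/\bar\beta$ and $\mu_\alpha=s^2/(2M^2)$. Then $\mu_\sigma e_t^2\le\mu_\sigma\nu^2\le1/(2M^2)$, $\theta\le M^{-2}$ and $\beta\le\bar\beta/2+2M^2\nu^2\le\bar\beta$, so~\eqref{eq:cond} holds.

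By~\eqref{eq:Y}, there is a constant $r_*$ such that $\|\xi\|\le2r_*$ implies $Y(\xi)\le1$ for $\eta=1/2$. We have $\nu\lesssim c_4$ and $\kappa\nu\le\sqrt{2\mu_\sigma}\,\nu\lesssim c_4$. For small $c_4$, estimate~\eqref{eq:ISS} therefore shows that the measured extended state enters $\mathbb{B}_{r_*}$, and at that time $\|\xi_t\|\le2r_*$. After the switch, Theorem~\ref{thm:main} applies again with $\bar Y=1$ and $\kappa\le2$, provided that $c_4$ is small.
\end{proof}

\begin{remark}
In~\cite{Bongard}, the initial conditions are described by a sublevel set on which $J_0^*$ and $\|\xi_0\|^2$ are $\lesssim\bar Y$. Theorem~\ref{thm:main} covers these conditions after enlarging $\bar Y$ by a constant factor. Indeed, Parts~II and~III of the proof of Lemma~\ref{lem:step} use only~\eqref{eq:cond} and $J_t^*\lesssim\bar Y$. In Case~I, they give $V(x_0)\le\|w_0\|_\Pi^2+V(x_1)\lesssim\bar Y$.
\end{remark}

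\begin{remark}
The bound $s^2\gtrsim N$ can be met for every $T$ with uniformly bounded signals. Let $u^\dd=Kx^\dd+\omega$, where $A+BK$ is Schur and the entries of $\omega$ are independent random signs. By the law of large numbers, $H_T(w^\dd)H_T(w^\dd)^\top/N\to\Phi\Phi^\top$ almost surely, where $\Phi$ maps $\omega_{(-\infty,T-1]}$ to the stationary response on $[0,T-1]$. Any trajectory $v$ of length $T$ can be reached from rest in $n$ steps, and its state sequence has norm $\lesssim\|v\|$ by observability. Thus $v=\Phi\omega$ for a sequence $\omega=u-Kx$ with $\|\omega\|\lesssim\|v\|$. Hence $s^2\gtrsim N$ for large $N$, with a constant that depends on $K$ but not on $T$.
\end{remark}

\section{Examples showing sharpness}\label{sec:examples}
\subsection{Dependence on the horizon}
By Theorem~\ref{thm:main} and~\eqref{eq:balanced}, a sufficiently small constant value of $\nu$ is tolerated for all long horizons. We show that a sufficiently large one is not. The factor $\sqrt{T/h}$ in~\eqref{eq:nu} therefore has the correct order.

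\begin{proposition}\label{prop:horizon}
Consider $x_{t+1}=2x_t+u_t$, $y_t=x_t$ with $l=1$, $Q=R=1$, no constraints and no online noise. There are absolute constants $c_5,c_6$ with the following property. For all $L\ge2$, $1\le h\le L$, $N\ge12L$, $\mu_\alpha>0$ and $\mu_\sigma\ge1$, there are data that satisfy our assumptions with
\[
T=L+h,\qquad s=c_5\sqrt N,\qquad e^\dd=c_6\sqrt{Nh/L},
\]
so that $\nu\le\sqrt2\,c_6/c_5$, and for which the closed loop diverges whenever $u_{-1}=0\ne x_{-1}$.
\end{proposition}
\begin{proof}
\textbf{Part I} (data). Let $\sh$ be the forward shift, and identify a vector $\alpha$ with the polynomial $\sum_i\alpha_i\sh^i$. A product of a Hankel matrix of $f$ with $\alpha$ is then an initial segment of $\alpha(\sh)f$. For $\zeta\in(0,1/4]$, let
\[
g(\sh)=\zeta+\sh(\sh-2)+\zeta\sh^{L+1}.
\]
The absolute values of the coefficients of $g$ sum to at most $4$, $|g|\ge1/2$ on the unit circle, and $g(2)\ne0$. Let $a$ solve $g(\sh)a=0$ with $a_{[0,L]}=(0,\dots,0,1)$. Let $b_k=\sqrt h$ if $h$ divides $k$, and $b_k=0$ otherwise. For $\Omega,\bar\varepsilon>0$, define
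\[
x^\dd=\Omega a+b,\qquad u^\dd=(\sh-2)x^\dd,\qquad\varepsilon^\dd=\bar\varepsilon b .
\]
Then $\|\varepsilon^\dd_{[0,N-1]}\|\le\bar\varepsilon\sqrt{2N}$. The minimal recurrence of $u^\dd$ is $g(\sh)(\sh^h-1)$, which has degree $T+1$. The leading square Hankel matrix of size $T+1$ is thus nonsingular, so $u^\dd$ is persistently exciting of order $T+1$. All implicit constants below are absolute.

\textbf{Part II} (excitation level). For an $h$-periodic sequence $f$, let $|f|$ be the norm of one period. On such sequences, $g(\sh)$ is a circulant whose inverse has norm at most $2$. Put $f'=g(\sh)^{-1}f$, choose a multiple $N'$ of $h$ in $[N/2,N-T-L]$, and set
\[
\alpha^f(\sh)=g(\sh)\,\frac{\sqrt h}{N'}\sum_{i=0}^{N'-1}f'_{-i}\sh^i .
\]
This polynomial has degree at most $N-T$ and satisfies $\alpha^f(\sh)a=0$, $\alpha^f(\sh)b=f$ and $\|\alpha^f\|\lesssim|f|/\sqrt N$.

Any solution $a'$ of $g(\sh)a'=0$ equals $\alpha(\sh)a$ for some $\alpha$ of degree at most $L$. With $f=\alpha(\sh)b$, the polynomial $(\alpha-\alpha^f)/\Omega$ maps $x^\dd$ to $a'$ and annihilates $\varepsilon^\dd$. It depends linearly on $a'$ and tends to zero as $\Omega\to\infty$.

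A trajectory $v$ of length $T$ is determined by its states $z=z_{[0,T]}$, and $\|z\|\lesssim\|v\|$. Choose the $h$-periodic $f$ with $g(\sh)f=g(\sh)z$ on $[0,h-1]$. Then $|f|\le8\|z\|$, and $z-f_{[0,T]}$ is an initial segment of a solution $a'$. For large $\Omega$, the two constructions thus represent every $v$ with $\|\alpha\|\lesssim\|v\|/\sqrt N$. This justifies $s=c_5\sqrt N$.

\textbf{Part III} (closed loop). The $L+2$ states $(x_{t-1},x_t,2x_t-\zeta x_{t-1},0,\dots,0)$ form an initial segment of a solution $a'$. For large $\Omega$, they give a feasible point of~\eqref{eq:MPC} with $\sigma=0$ and $\mu_\alpha\|\alpha\|^2\le\|\xi_t\|^2$. Hence $J_t^*\lesssim\|\xi_t\|^2$.

Put $z=\alpha^*(\sh)x^\dd$ and $f=\alpha^*(\sh)b$. Since $\mu_\sigma\ge1$, both
\[
\bar u^*=((\sh-2)z)_{[0,L]}\qquad\text{and}\qquad\bar y^*+\sigma^*=(z+\bar\varepsilon f)_{[0,L]}
\]
have norm $\lesssim\|\xi_t\|$. Eliminating $z$ gives $\bar\varepsilon\|((\sh-2)f)_{[0,L-1]}\|\lesssim\|\xi_t\|$. This window contains at least $L/(2h)$ periods, and $|(\sh-2)f|\ge|f|$. Thus $\bar\varepsilon\sqrt{L/h}\,|f|\lesssim\|\xi_t\|$, which also gives $|z_0|+|z_{L+1}|\lesssim\|\xi_t\|$. From $g(\sh)z=g(\sh)f$, we obtain
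\[
|u_t|=|z_2-2z_1|=\big|(g(\sh)f)_0-\zeta(z_0+z_{L+1})\big|\lesssim\Big(\frac{\sqrt{h/L}}{\bar\varepsilon}+\zeta\Big)\|\xi_t\| .
\]
Take $\bar\varepsilon=c_6\sqrt{h/(2L)}$ with $c_6$ large, and take $\zeta$ small, so that $|u_t|\le\|\xi_t\|/2$. Then $|u_{t-1}|\le|x_{t-1}|/2$ implies $|x_t|\ge\frac32|x_{t-1}|\ge\|\xi_t\|$ and $|u_t|\le|x_t|/2$. By induction, the state diverges.
\end{proof}

For $h=1$, which is the excitation order of~\cite{Bongard}, the destabilizing noise is a constant bias of order $L^{-1/2}$. A horizon-independent tolerance is thus false under that assumption and $s^2\gtrsim N$ alone. The example uses data of large amplitude, which neither~\cite{Bongard} nor Theorem~\ref{thm:main} excludes.

\subsection{Region of attraction and noise gain}
The second example applies to every controller that computes $u_t$ from past inputs and past measured outputs, even with full knowledge of the plant.

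\begin{proposition}\label{prop:any}
Consider $x_{t+1}=3x_t+u_t$, $y_t=x_t+u_t$ with $\mathbb{U}=[-3,3]$, $\mathbb{Y}=[-1,1]$, zero inputs before time $0$, and noise $|\varepsilon_t|\le\bar\varepsilon$.
(i) If $0<d\le1/4$ and $\bar\varepsilon\ge d/2$, no controller guarantees the constraints for all $x_0\in(1-d)\X$.
(ii) No controller guarantees $\sup_t|x_t|\le\bar\varepsilon$ for all $x_0$ in a neighborhood of the origin.
\end{proposition}
\begin{proof}
(i) Since $x_{t+1}=2x_t+y_t$, we have $\X=(-1,1)$, and every trajectory from a state $x>1$ violates a constraint. The past outputs for $x_0=1-d$ and $x_0=1-4d$ differ by at most $d$, so the noise can make the measurements equal. For the second state, $y_0\ge-1$ requires $u_0\ge-2+4d$. For the first state, this input gives $x_1\ge1+d$.

(ii) As long as $|x_t|\le\bar\varepsilon$, the noise $\varepsilon_t=-x_t$ gives $\tilde y_t=u_t$. Two distinct small initial states then receive the same inputs, and their distance grows like $3^t$.
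\end{proof}

Hence, the residual in Corollary~\ref{cor:original} has the optimal order in $\bar\varepsilon$. The common noise bound in Corollary~\ref{cor:region} is optimal up to the factor $\log^{3/2}(1/d)$.

\section{Conclusion}\label{sec:conclusion}
Regularized data-driven MPC without terminal ingredients is exponentially ISS with a linear gain, and offline noise causes no offset. Its tolerance to offline noise is determined, up to constants, by the ratio~\eqref{eq:nu}. With sufficiently rich data, a long horizon therefore does not reduce the guaranteed robustness. A geometric tightening extends these guarantees to output constraints on nearly all of the null-controllable set. It remains open whether the logarithmic factor in Corollary~\ref{cor:region} can be removed for this scheme. We have also not addressed how to compute the plant-dependent constants from data.

\appendix
We use $\hat w$, $\hat x_k$, $S$ and $\delta$ from Lemma~\ref{lem:rep}(ii).

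\subsection{Proof of Lemma~\ref{lem:local}}
Since~\eqref{eq:con} is inactive, the minimizer is a local minimizer of the convex problem without~\eqref{eq:con}, and hence a global one. We may therefore drop~\eqref{eq:con}. In this proof, $\|\cdot\|_\Pi$ and $\langle\cdot,\cdot\rangle_\Pi$ refer to the stages $0,\dots,L-1$.

\textbf{Part I} (regulator trajectories). Let $v^x$ be the optimal trajectory that defines $x^\top P_Lx$, with states $z_k$, and let $\pi_k$ be its cost from stage $k$ on. For $l\le k\le L$, optimality and observability give
\[
\pi_k=z_k^\top P_{L-k}z_k\lesssim\|z_k\|^2\lesssim\pi_{k-l}-\pi_k .
\]
Thus $\pi_k$ decays geometrically at a rate independent of $L$, and $\|v^x\|_1\lesssim\|x\|$. By optimality, $v^x$ is linear in $x$ and orthogonal to all trajectories that start in zero. Hence, every trajectory $v$ that starts in $x'$ satisfies
\begin{equation}\label{eq:orth}
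\langle v^x,v\rangle_\Pi=x^\top P_Lx'.
\end{equation}

\textbf{Part II} (regularization cost). Apply~\eqref{eq:cand} to $\xi_t$ followed by $v^{x_t}$. This gives
\[
\|\bar w^*\|_\Pi^2+S\le x_t^\top P_Lx_t+c\,(\theta\|\xi_t\|^2+\mu_\sigma e_t^2).
\]
On the other hand, \eqref{eq:orth} and~\eqref{eq:dev} give
\begin{align*}
\|\bar w^*\|_\Pi^2&\ge2\langle v^{x_t},\bar w^*\rangle_\Pi-x_t^\top P_Lx_t\\
&=x_t^\top P_L(2\hat x_0-x_t)+2\langle v^{x_t},\bar w^*-\hat w\rangle_\Pi\ \ge\ x_t^\top P_Lx_t-c\|\xi_t\|\delta .
\end{align*}
Therefore $S\lesssim\theta\|\xi_t\|^2+\mu_\sigma e_t^2+\|\xi_t\|\sqrt{\beta S}$, which implies
\begin{equation}\label{eq:S}
S\lesssim(\theta+\beta)\|\xi_t\|^2+\mu_\sigma e_t^2 .
\end{equation}

\textbf{Part III} (first input). For a unit vector $\omega\in\R^m$, let $v$ be the trajectory that vanishes on $[-l,-1]$, has the input $\omega$ at stage $0$, and is optimal for the remaining $L-1$ stages. By Part~I, $\|v\|_1\lesssim1$. Let $\alpha$ represent $v$ as in~\eqref{eq:lift}. Adding a multiple of $(\alpha,E\alpha,v)$ to the minimizer preserves~\eqref{eq:hankel} and~\eqref{eq:init}. Optimality thus implies
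\[
\langle v,\bar w^*\rangle_\Pi+\mu_\alpha\alpha^\top\alpha^*+\mu_\sigma(E\alpha)^\top\sigma^*=0,
\]
and so $|\langle v,\bar w^*\rangle_\Pi|\lesssim\sqrt{\theta S}$. By~\eqref{eq:dev}, $|\langle v,\hat w\rangle_\Pi|\lesssim\sqrt{(\theta+\beta)S}$. Using~\eqref{eq:orth} for the horizon $L-1$, we compute
\[
\langle v,\hat w\rangle_\Pi=\omega^\top\big(Ru_t+D^\top Q(C\hat x_0+Du_t)+B^\top P_{L-1}(A\hat x_0+Bu_t)\big)=\omega^\top G_L(u_t-K_L\hat x_0).
\]
Here $\omega$ is arbitrary, $G_L\succeq R$ and $\|K_L\|\lesssim1$. With~\eqref{eq:dev}, we get $\|u_t-K_Lx_t\|\lesssim\sqrt{(\theta+\beta)S}$. Inserting~\eqref{eq:S} completes the proof.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:step}}
Part~I bounds $J_t^*$. Part~II constructs a true trajectory close to the prediction, and Part~III uses it to bound $V(x_{t+1})$. The implicit constants do not depend on $\gamma$, and we take $\gamma\ge l+1$.

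\textbf{Part I.} For $\iota\in(0,1]$, take a trajectory that is admissible for $V(x_t)$ and costs at most $V(x_t)+\iota\le2\bar Y$. For $\gamma\ge2c_0$, Lemma~\ref{lem:basic}(ii) applies to its first $M$ stages. We obtain an admissible trajectory $v'$ with at most $M+n$ nonzero stages and cost at most $(1+c_0/M)(V(x_t)+\iota)$. Let $v$ consist of $\xi_t$ followed by $v'_{[0,L-1]}$. Then $\|v\|_1^2\lesssim M(Y(\xi_t)+\iota)$. Using~\eqref{eq:cand} and $\theta\le M^{-2}$, and letting $\iota\to0$, we find
\begin{equation}\label{eq:upper}
J_t^*\le V(x_t)+c\,\big(Y(\xi_t)/M+\mu_\sigma e_t^2\big).
\end{equation}
Put $\bar J=J_t^*+\mu_\sigma e_t^2$. Then $\bar J\lesssim Y(\xi_t)+\mu_\sigma e_t^2\lesssim\bar Y$, so $\bar J\le M$ for large $\gamma$. Also, $\delta^2\le\bar\beta\bar J$.

\textbf{Part II.} We construct a trajectory $v$ on $[0,M-1]$ that starts in $x_t$ and satisfies
\begin{equation}\label{eq:repair}
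v_0=w_t,\qquad v_k\in\W_{k-1}\quad(0\le k\le M-1),\qquad\|v-\bar w^*_{[0,M-1]}\|\lesssim\sqrt{\bar J}/M .
\end{equation}

In Case~I, let $v$ be the response to the input $\bar u^*_{[0,M-1]}$. The first two properties are immediate. The outputs of $v$ and $\hat w$ differ by $CA^k(x_t-\hat x_0)$. By~\eqref{eq:dev}, the distance in~\eqref{eq:repair} is at most $c^M\delta\le(c/\sqrt\gamma)^M\sqrt{\bar J}$. For $\gamma\ge4c^2$, this is at most $\sqrt{\bar J}/M$.

In Case~II, we have $\delta\le\delta\sqrt q\le\eta/\sqrt\gamma$. For large $\gamma$, the number $\lambda=2\delta/r$ is thus at most one. Define $z=x_{t+1}-(1-\lambda)\hat x_1$ and
\[
v_0=w_t,\qquad v_k=(1-\lambda)\hat w_k+\phi(z)_{k-1}\quad(1\le k\le M-1).
\]
This is a trajectory, because its second part starts in the state $x_{t+1}$. By~\eqref{eq:dev}, $\|w_t-\bar w_0^*\|+\|x_{t+1}-\hat x_1\|\lesssim\delta$. Observability gives $\|\hat x_1\|\lesssim\|\bar w^*_{[1,l]}\|+\delta\lesssim\sqrt q$, where we use both $\bar J\le M$ and $\bar w_k^*\in\W$. Consequently, $\|z\|\lesssim\delta\sqrt q\le\eta/\sqrt\gamma$.

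By convexity and~\eqref{eq:tight},
\begin{equation}\label{eq:margin}
\W_k+\eta\,2^{-k-1}\mathbb{B}_r\subseteq\W_{k-1}\qquad(k\ge0).
\end{equation}
For large $\gamma$, this gives $v_0\in\W_{-1}$. For $k\ge1$, we have $\|(1-\lambda)(\hat w_k-\bar w_k^*)\|\le\lambda r/2$, and hence
\[
(1-\lambda)\hat w_k\in(1-\lambda)\W_k+\lambda\mathbb{B}_{r/2}\subseteq\W_k .
\]
The correction $\phi(z)_{k-1}$ vanishes for $k>n$. For large $\gamma$, its norm is at most $r\eta\,2^{-n-1}$ for all $k$. Thus~\eqref{eq:margin} gives $v_k\in\W_{k-1}$. Finally, since $q\le M$ and $\bar\beta\le M^{-3}$,
\[
\|v-\bar w^*_{[0,M-1]}\|\lesssim\sqrt M\delta+\lambda\sqrt{\bar J}+\|z\|\lesssim\sqrt M\delta\le\sqrt{\bar J}/M .
\]

\textbf{Part III.} By~\eqref{eq:repair}, $w_t\in\W$ and $\|v\|_\Pi^2\le J_t^*+c\bar J/M\lesssim\bar Y$. For large $\gamma$, Lemma~\ref{lem:basic}(ii) applies to $v$. It gives a trajectory $v'$ on $[0,\infty)$ with $v'_0=w_t$ and $v'_k\in\W_{k-1}$ for all $k\ge0$. The shifted trajectory $(v'_{k+1})_{k\ge0}$ is admissible for $V(x_{t+1})$. Therefore
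\[
\|w_t\|_\Pi^2+V(x_{t+1})\le(1+c_0/M)\|v\|_\Pi^2\le J_t^*+c\bar J/M .
\]
Together with~\eqref{eq:upper} and $\bar J\lesssim Y(\xi_t)+\mu_\sigma e_t^2$, this proves~\eqref{eq:step}.\hfill$\square$

\end{document}
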